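\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\caly}{\mathcal{Y}}
\newcommand{\calz}{\mathcal{Z}}
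\newcommand{\mfl}{\mathfrak{L}}
\newcommand{\pic}{\mathrm{Pic}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\mult}{\mathrm{mult}}

\title[Relatively generic surface singularities by regluing]{Invariants of relatively generic surface singularities by regluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of J.~Nagy's formula for the cohomology of natural line bundles on a relatively generic normal surface singularity with rational homology sphere link. We cut the resolution along small circles in the exceptional curves, glue it back by rescaling the normal coordinate, and differentiate a section. The proof needs no Abel maps, duality, blow ups or induction. The formula for the geometric genus follows. The same method gives the cohomology of relatively generic line bundles, the base points of natural line bundles and the lower bound for the multiplicity.
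\end{abstract}

\maketitle

\section{Introduction}

The geometric genus of a normal surface singularity, and more generally the cohomology of the natural line bundles on a resolution, is not determined by the resolution graph. Laufer showed that a generic elliptic singularity has geometric genus one \cite{La77}. For rational homology sphere links, Nagy and N\'emethi computed these invariants from the graph when the analytic structure is generic \cite{NN2}. In \cite{N} Nagy treated the relative case, in which the analytic structure is prescribed on a subgraph and is generic elsewhere. The purpose of this article is to give a simpler proof of his theorem.

Let $\calt$ be a resolution graph with rational homology sphere link. Split its vertex set as $\calv=\calv_1\sqcup\calv_2$, and let $\calt_1$ be the subgraph on $\calv_1$, which may be disconnected or empty. We prescribe a resolution $\tX_1$ with graph $\calt_1$, together with the cuts $D_v=E_v\cap\tX_1$ for the vertices $v\in\calv_2$ adjacent to $\calv_1$. The term \emph{relatively generic} always refers to these data; its definition is recalled in Section \ref{s:def}. The main theorem of \cite{N}, Theorem 7.1.1 there, is the following.

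\begin{mainthm}
Let $\tX$ be relatively generic with graph $\calt$. Let $Z=Z_1+Z_2>0$ be a cycle, with $Z_i$ supported on $\calv_i$, and let $l'=-\sum_v a_vE_v\in L'$ satisfy $a_v>0$ whenever $E_v\subset|Z_2|$. Put $\calL=\cO_Z(l')$, $\mfl=\calL|_{Z_1}$, $(Z-l)_1=\min(Z-l,Z_1)$ and
\begin{equation}\label{eq:psi}
\psi(l)=\chi(-l'+l)-h^1((Z-l)_1,\mfl(-l))\qquad(0\le l\le Z).
\end{equation}

1) The following are equivalent: $H^0(Z,\calL)_{\reg}\neq\emptyset$; the pair $(l',\mfl)$ is relative dominant on $Z$; $\psi(0)<\psi(l)$ for all $0<l\le Z$.

2) If $\calL_{gen}\in\pic^{l'}(Z)$ is generic among the line bundles which restrict to $\mfl$, then
\[
h^1(Z,\calL)=h^1(Z,\calL_{gen})=\chi(-l')-\min_{0\le l\le Z}\psi(l).
\]
\end{mainthm}

We also prove the four theorems stated in the introduction of \cite{N}, and we keep their letters. The first one concerns an arbitrary analytic structure.

\begin{thmA}
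Let $\tX\supset\tX_1$ be any resolution with graph $\calt$. Let $l'\in L'$, and let $\mfl\in\pic(\tX_1)$ have degree $(l',E_v)$ on $E_v$ for all $v\in\calv_1$. Every $\calL\in\pic^{l'}(\tX)$ which restricts to $\mfl$ satisfies
\[
h^1(\tX,\calL)\ge\chi(-l')-\min_{l\ge0}\{\chi(-l'+l)-h^1(\tX_1,\mfl(-l))\},
\]
with equality for the generic such $\calL$.
\end{thmA}

\begin{thmB}
If $\tX$ is relatively generic, then $p_g(\tX)=1-\min_{l\ge E}\{\chi(l)-h^1(\cO_{\tX_1}(-l))\}$.
\end{thmB}

\begin{thmC}
Let $\tX$ be relatively generic with maximal ideal cycle $Z_{max}$, and suppose that $\mfl=\cO_{\tX_1}(-Z_{max})$ is base point free.

1) All base points of $\cO_{\tX}(-Z_{max})$ are smooth points of $E$, and they are simple.

2) There is a base point on $E_v$ exactly when $(Z_{max},E_v)<0$ and some cycle $A\ge E_v$ satisfies
\begin{equation}\label{eq:A}
\chi(Z_{max}+A)-h^1(\tX_1,\mfl(-A))=\chi(Z_{max})-h^1(\tX_1,\mfl)+1.
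\end{equation}
In that case the number of base points on $E_v$ is $-(Z_{max},E_v)$.
\end{thmC}

The necessary condition $(Z_{max},E_v)<0$ is left implicit in \cite{N}; we state it as in \cite{NNM}.

\begin{thmD}
In the situation of Theorem C, let $t_v$ be the largest $E_v$-coefficient of a cycle $A\ge0$ satisfying \eqref{eq:A}, with $t_v=0$ if there is no such cycle. Then
\[
\mult(X,o)\ge-Z_{max}^2-\sum_v t_v\,(Z_{max},E_v).
\]
If all $t_v$ vanish, then $\mult(X,o)=-Z_{max}^2$.
\end{thmD}

\subsection{Motivation and earlier proofs}
The Main Theorem is the basis of later inductive work on generic singularities \cite{N2,N3,NNM}, so a direct proof is useful. The proof in \cite{N} is an induction on $h^1(\cO_Z)-h^1(\cO_{Z_1})$. It rests on the theory of Abel maps from \cite{NN1}, on the smoothness and irreducibility of relative spaces of Cartier divisors, and on chains of blow ups governed by the poles of differential forms. A second route is given in \cite[\S7.3]{N}, following \cite[\S5]{NN2}. There one chooses a form which annihilates the image of the tangent map of the Abel map, blows up until its pole disappears, and moves the last exceptional curve. That argument is the closest to ours, and from it we take the idea of testing genericity by changing the gluing and differentiating.

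The new ingredient is the choice of the gluing. Near a general point of $E_v=\{x=0\}$, a section of $\cO(l')$ without fixed components has the form $hx^{a_v}$, where $h$ is a unit. Regluing over an annulus by $x\mapsto xe^{tf}$ changes it to first order by
\[
f\,(a_vh+x\partial_xh)\,x^{a_v}.
\]
If $a_v\ne0$, the factor in parentheses is a unit, so \emph{every} \v Cech cocycle on the annulus arises in this way. On a generic singularity the section survives the deformation, so all these cocycles are coboundaries. This gives $h^1(Z,\calL)=h^1(Z_1,\calL)$ in one step.

The rest of the proof removes fixed components (Lemma \ref{lem:formal}); this is the argument of \cite[\S5]{NN1} and \cite[\S5]{N}, and we repeat it in full. The first order obstruction to extending a section is a classical tool: see \cite{AC,We} for a varying space, and \cite{GL} for a varying line bundle on a fixed space.

\subsection{Structure of the article}
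Section \ref{s:prel} lists the standard facts we use. Section \ref{s:lb} contains two elementary lemmas and the proof of Theorem A. Section \ref{s:def} recalls the definition of relatively generic structures. The Main Theorem and Theorem B are proved in Section \ref{s:coh}. Sections \ref{s:bp} and \ref{s:mult} are not needed for these; they apply the same regluing to Theorems C and D.

\section{Preliminaries}\label{s:prel}

\subsection{The resolution and its lattices}
Let $\tX\to X$ be a good resolution of a small Stein representative of a normal surface singularity $(X,o)$. We assume that the exceptional curve $E=\bigcup_{v\in\calv}E_v$ is a tree of rational curves, and we also write $E$ for $\sum_vE_v$. Let $L=\bigoplus_v\Z E_v$, and let $L'\subset L\otimes\mathbb{Q}$ be its dual for the intersection form. Cycles are elements of $L$. An effective cycle $Z$ is also regarded as a complex space, with support $|Z|$, and sheaves on $Z$ are regarded as sheaves on the topological space $E$. We set $\chi(l')=-(l',l'-Z_K)/2$, where $(Z_K,E_v)=E_v^2+2$ for all $v$.

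\subsection{Line bundles}
Let $\pic^{l'}(Z)$ be the set of line bundles on $Z$ of degree $(l',E_v)$ on each $E_v\subset|Z|$. Since $H^1(|Z|,\Z)=0$, the exponential sequence shows that $\pic^{l'}(Z)$ is an affine space over $H^1(\cO_Z)$, and that $\pic(Z)$ is torsion free. The same holds for $\tX$. For $\calL\in\pic^{l'}(Z)$, Riemann--Roch reads
\begin{equation}\label{eq:RR}
h^0(Z,\calL)-h^1(Z,\calL)=\chi(-l'+Z)-\chi(-l').
\end{equation}
Restriction from $\tX$ or $Z$ to a smaller cycle is surjective on $H^1$, because $H^2$ of a coherent sheaf vanishes on these spaces.

If $n\ge1$ and $nl'\in L$, the \emph{natural line bundle} $\cO_{\tX}(l')$ is the unique $n$-th root of $\cO_{\tX}(nl')$. We write $\cO_Z(l')$ and $\cO_{\tX_1}(l')$ for its restrictions to $Z$ and to a small neighbourhood $\tX_1$ of $\bigcup_{v\in\calv_1}E_v$.

A section of $\calL$ on $Z$ is \emph{regular} if it does not vanish identically on any $E_v\subset|Z|$. The set of regular sections is $H^0(Z,\calL)_{\reg}$. A base point $p$ of a line bundle on $\tX$ is \emph{simple} if the base ideal at $p$ is $(x^{t(p)},y)$ in local coordinates with $E=\{x=0\}$.

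\subsection{Standard tools}\label{ss:tools}
We use three classical results.

\smallskip
\emph{Stein curves} \cite{GuR,GRe}. A complex space of pure dimension one without compact irreducible components is Stein. Coherent sheaves on it are globally generated and have no $H^1$.

\smallskip
\emph{Grauert's theorem} \cite[Ch.~III]{BS}. Let $(Z^t,\calL_t)$ be a proper flat holomorphic family of curves with a line bundle, over a manifold. Then $h^1(Z^t,\calL_t)$ is locally constant outside a nowhere dense analytic set. Where it is locally constant, the spaces $H^0(Z^t,\calL_t)$ form a holomorphic vector bundle; in particular each section on one fibre extends to a holomorphic family of sections.

\smallskip
\emph{The vanishing theorem} \cite{GRi,La72}. If $(c_1(\calL)+Z_K,E_v)\ge0$ for all $v$, then $H^1(\tX,\calL)=0$.

\smallskip
We call $Z\ge E$ \emph{large for $l'$} if $(l'-Z+Z_K,E_v)\ge0$ for all $v$. This condition depends only on the graph, and it holds for high multiples of any cycle which meets every $E_v$ negatively. For such $Z$ and all $\calL\in\pic^{l'}(\tX)$ we have $H^1(\tX,\calL(-Z))=0$, so
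\begin{equation}\label{eq:large}
H^0(\tX,\calL)\to H^0(Z,\calL)\ \text{ is onto},\qquad H^1(\tX,\calL)=H^1(Z,\calL).
\end{equation}
Applying this also to $\tX_1$, we get for every effective cycle $B$ supported on $\calv_1$
\begin{equation}\label{eq:mono}
h^1(\tX,\calL)\ge h^1(\tX_1,\calL)\ge h^1(B,\calL).
\end{equation}

\section{Relatively generic line bundles}\label{s:lb}

In this section the analytic structure of $\tX$ is arbitrary.

\subsection{Two lemmas}\label{ss:two}
Fix any cycles $0\le Z_1\le Z$ with $Z>0$, and put $Z_2=Z-Z_1$. The ideal $\cali\subset\cO_Z$ of $Z_1$ is a coherent sheaf on $Z_2$. Let $\calL\in\pic^{l'}(Z)$ and $\mfl=\calL|_{Z_1}$, and define $\psi$ by \eqref{eq:psi}. Consider the following condition:
\begin{equation}\label{eq:star}
\begin{gathered}
\text{if $0\le l<Z$ and $\calL(-l)$ has a regular section on $Z-l$,}\\
\text{then }h^1(Z-l,\calL(-l))=h^1((Z-l)_1,\mfl(-l)).
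\end{gathered}\tag{$*$}
\end{equation}

\begin{lemma}\label{lem:formal}
We have $h^1(Z,\calL)\ge\chi(-l')-\min\psi$. If \eqref{eq:star} holds, then this is an equality, and $\calL$ has a regular section if and only if $\psi(0)<\psi(l)$ for all $0<l\le Z$.
\end{lemma}

\begin{proof}
Let $H(l)=H^0(Z-l,\calL(-l))$. This is the subspace of sections in $H^0(Z,\calL)$ which vanish on $l$. Put $c=\chi(-l'+Z)$. By \eqref{eq:RR},
\begin{equation}\label{eq:chain}
\dim H(0)\ \ge\ \dim H(l)=c-\chi(-l'+l)+h^1(Z-l,\calL(-l))\ \ge\ c-\psi(l).
\end{equation}
As $\dim H(0)=c-\chi(-l')+h^1(Z,\calL)$, the inequality follows.

Assume \eqref{eq:star}, and take $l_0\le Z$ maximal with $H(l_0)=H(0)$. A complex vector space is not a finite union of proper subspaces, so either $l_0=Z$ or $\calL(-l_0)$ has a regular section on $Z-l_0$. In both cases \eqref{eq:chain} consists of equalities for $l=l_0$. This proves the formula, and shows that $\psi(l_0)=\min\psi$.

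If $\calL$ has no regular section, then $l_0>0$ and $\psi(l_0)\le\psi(0)$. If it has one, then $l_0=0$, and the first inequality in \eqref{eq:chain} is strict for every $l>0$. Hence $\psi(0)<\psi(l)$.
\end{proof}

To verify \eqref{eq:star} we use a cover of $E$ by two open sets. Let $s$ be a regular section of $\calL$. In each $E_v\subset|Z_2|$ choose a small closed disc which contains no zero of $s$ and no singular point of $E$. Near it choose coordinates $(x,y)$ on $\tX$ such that $E=\{x=0\}$ and the disc is $\{x=0,\ |y|\le2\}$. Let
\[
U=\text{the union of the discs }\{|y|<2\},\qquad V=E\setminus\text{the union of the discs }\{|y|\le1\}.
\]
Thus $U\cap V$ is a union of annuli. Over an annulus, a function on a cycle of multiplicity $m$ is a polynomial in $x$, taken modulo $x^m$, with coefficients holomorphic in $y$.

\begin{lemma}\label{lem:cech}
Suppose that every section of $\cali\calL$ over $U\cap V$ is of the form $\sigma_V-\sigma_U$, with $\sigma_U\in\calL(U)$ and $\sigma_V\in\calL(V)$. Then $h^1(Z,\calL)=h^1(Z_1,\mfl)$.
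\end{lemma}

\begin{proof}
The parts of $Z_2$ over $U$ and over $V$ are Stein. By Mayer--Vietoris, each class in $H^1(\cali\calL)$ is therefore represented by a section over $U\cap V$. So the hypothesis says that the first map in the exact sequence $H^1(\cali\calL)\to H^1(Z,\calL)\to H^1(Z_1,\mfl)\to0$ is zero.
\end{proof}

\subsection{Generic line bundles on a cycle}
Let $r:\pic^{l'}(Z)\to\pic^{l'}(Z_1)$ be the restriction, a surjective affine map, and fix $\mfl\in\pic^{l'}(Z_1)$. We call $\calL\in r^{-1}(\mfl)$ \emph{generic} if the numbers $h^1(Z-l,\calL(-l))$, $0\le l<Z$, are constant near $\calL$ in $r^{-1}(\mfl)$. By Grauert's theorem this excludes a nowhere dense analytic set.

The pair $(l',\mfl)$ is \emph{relative dominant on $Z$} if the line bundles with a regular section are dense in $r^{-1}(\mfl)$. This is the definition of \cite{N}, since the image of the Abel map consists of the line bundles with a regular section.

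\begin{theorem}\label{th:generic}
For generic $\calL\in r^{-1}(\mfl)$ we have $h^1(Z,\calL)=\chi(-l')-\min\psi$. The pair $(l',\mfl)$ is relative dominant on $Z$ if and only if $\psi(0)<\psi(l)$ for all $0<l\le Z$.
\end{theorem}

\begin{proof}
The generic bundles form a dense open set, so by Lemma \ref{lem:formal} it suffices to check \eqref{eq:star} for them. Let $s$ be a regular section of $\calL(-l)$ on $Z-l$, and choose $U,V$ for $s$ and the cycles $(Z-l)_1\le Z-l$. Over $U\cap V$, the section $s$ is a generator, and the ideal of $(Z-l)_1$ in $\cO_{Z-l}$ is the image of $\cali$. The sections to be considered in Lemma \ref{lem:cech} are thus the $fs$ with $f\in\cali(U\cap V)$.

For $t\in\C$, let $\calL_t$ be the line bundle on $Z$ obtained by gluing $\calL|_U$ to $\calL|_V$ with the factor $e^{tf}$. It lies in $r^{-1}(\mfl)$, because $f$ vanishes on $Z_1$. By genericity and Grauert's theorem, $s$ extends to a family of sections of $\calL_t(-l)$ on $Z-l$. This is a family of pairs with $s_{V,t}=e^{tf}s_{U,t}$. Denoting the derivative at $t=0$ by a dot, we get $\dot s_V-\dot s_U=fs$, and Lemma \ref{lem:cech} applies.
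\end{proof}

\subsection{From cycles to the resolution}\label{ss:surface}
From now on $Z_i$ denotes the part of $Z$ supported on $\calv_i$. For $\calL\in\pic^{l'}(\tX)$ with $\mfl=\calL|_{\tX_1}$, and for $l\ge0$, put
\[
\Psi(l)=\chi(-l'+l)-h^1(\tX_1,\mfl(-l)),\qquad d(l)=\dim H^0(\tX,\calL)/H^0(\tX,\calL(-l)).
\]
The cohomology sequence of $0\to\calL(-l)\to\calL\to\calL|_l\to0$, together with \eqref{eq:RR} and \eqref{eq:mono}, gives
\begin{equation}\label{eq:d}
d(l)+\chi(-l')-h^1(\tX,\calL)=\chi(-l'+l)-h^1(\tX,\calL(-l))\le\Psi(l).
\end{equation}

\begin{lemma}\label{lem:surface}
We have $h^1(\tX,\calL)\ge\chi(-l')-\min_{l\ge0}\Psi(l)$. Equality holds if $h^1(Z,\calL)=\chi(-l')-\min\psi$ for some $Z$ which is large for $l'$.
\end{lemma}

\begin{proof}
The inequality follows from \eqref{eq:d}, as $d(l)\ge0$. For the reverse inequality use \eqref{eq:large}, and note that $\psi(l)\ge\Psi(l)$ by \eqref{eq:mono}.
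\end{proof}

\begin{proof}[Proof of Theorem A]
Take $Z$ large for $l'$, and so big that $H^1(\cO_{\tX})=H^1(\cO_Z)$ and $H^1(\cO_{\tX_1})=H^1(\cO_{Z_1})$. Then $\pic(\tX)=\pic(Z)$ and $\pic(\tX_1)=\pic(Z_1)$. Now apply Theorem \ref{th:generic} and Lemma \ref{lem:surface}.
\end{proof}

\section{Laufer's deformations and relatively generic singularities}\label{s:def}

We recall the definition of \cite[\S6]{N}. Start with a resolution with graph $\calt$ which contains $\tX_1$ and has the prescribed cuts. On it take a very large cycle $Y$: it must determine the analytic type of the resolution, and satisfy $Y\ge Z+E$ for the cycles $Z$ under consideration. Let $Y'$ be the sum of $Y_1$ and of the reduced curves $E_v$, for $v\in\calv_2$ adjacent to $\calv_1$. The space $Y'$ records $\tX_1$ and the cuts.

A \emph{deformation of $Y$ fixing $Y'$} is a proper, locally trivial holomorphic family $\caly\to Q$ over a manifold, with special fibre $Y$, which contains $Y'\times Q$ compatibly with the local trivialisations. It is \emph{complete} if for each $q\in Q$, every deformation of the fibre $Y^q$ fixing $Y'$ is, near its base point, the pullback of $\caly$ by a holomorphic map sending the base point to $q$. Laufer proved that complete deformations exist, and that each fibre $Y^q$ determines a resolution $\tX^q$ with graph $\calt$ \cite{La73}. We fix a complete deformation over a ball $Q$.

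Since $Z+E\le Y$, the bundle $\cO_Z(-E_v)$ is the restriction to $Z$ of the ideal sheaf of $E_v$ in $Y$. As $\pic(Z)$ is torsion free, all the bundles $\cO_Z(l')$ are determined by the abstract space $Y$. In the same way the bundles $\cO_{Z_1}(l')$ are determined by $Y'$, so they do not depend on $q$.

The subspaces $Z^q\subset Y^q$ form a locally trivial family $\calz\to Q$. Locally over $Q$, the bundles $\cO_{Z^q}(l')$ form a holomorphic family. Indeed, the obstruction to taking an $n$-th root of $\cO_{\calz}(nl')$ lies in $H^2(\calz,\Z/n)$; it vanishes on a fibre, hence near that fibre.

\begin{definition}
The structure $\tX^q$ is \emph{generic for the pair $(Z,l')$} if $h^1(\cO_{Z^{q'}}(l'))$ is constant for $q'$ near $q$.
\end{definition}

By Grauert's theorem this excludes a nowhere dense analytic subset of $Q$. As in \cite{N,NN2}, \emph{relatively generic} means that $q$ avoids the discriminant attached to the problem at hand. For the Main Theorem we require genericity for the finitely many pairs $(Z-l,l'-l)$, $0\le l<Z$. For statements about line bundles on $\tX$ we require the same, with a cycle $Z$ which is large for the Chern classes involved.

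\section{Cohomology of natural line bundles on relatively generic singularities}\label{s:coh}

\subsection{Regluing}

\begin{proposition}\label{prop:key}
Let $l'=-\sum_va_vE_v\in L'$, with $a_v\ne0$ whenever $E_v\subset|Z_2|$, and let $\tX=\tX^q$ be generic for $(Z,l')$. If $\calL=\cO_Z(l')$ has a regular section $s$, then $h^1(Z,\calL)=h^1(Z_1,\calL)$.
\end{proposition}

\begin{proof}
Write $Y$ for $Y^q$, and choose $U,V$ as in \ref{ss:two}. Let $\sigma\in\calL(U\cap V)$ be arbitrary. By Lemma \ref{lem:cech} it suffices to show that $\sigma$ is a coboundary.

Let $a$ be the locally constant function on $U$ with value $a_v$ on the disc in $E_v$. Fix $n\ge1$ with $nl'\in L$. Over $U$, the bundle $\calL^{\otimes n}=\cO_Z(nl')$ is generated by $x^{na}$. Units over a disc have $n$-th roots, so $\calL|_U$ has a generator whose $n$-th power is $x^{na}$. We denote it by $x^a$, and write $s=hx^a$. The function $h$ is a unit. So is $ah+x\partial_xh$, because it equals $ah$ modulo $x$ and $a\ne0$. Therefore
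\[
\sigma=f\,(ah+x\partial_xh)\,x^a
\]
for some $f\in\cO_Z(U\cap V)$. Writing $f$ as a polynomial in $x$, we lift it to $\cO_Y(U\cap V)$.

For $t\in\C$, the substitution
\[
\varphi_t(g)=g(xe^{tf},y)
\]
is an automorphism of $\cO_Y$ over $U\cap V$, since in the basis $1,x,x^2,\dots$ it is triangular with units on the diagonal. Let $Y^t$ be the space obtained by gluing $Y|_U$ to $Y|_V$ by $\varphi_t$. Its underlying topological space is $E$, and its functions are the pairs $(g_U,g_V)$ with $g_V=\varphi_t(g_U)$. Over $U\cap V$, the space $Y'$ is contained in the reduced curve $\{x=0\}$, on which $\varphi_t$ is the identity. Hence the $Y^t$ form a deformation of $Y$ fixing $Y'$.

Next glue $\calL|_U$ to $\calL|_V$ by
\[
g\,x^a\longmapsto\varphi_t(g)\,e^{atf}x^a.
\]
This gives a holomorphic family of line bundles $\calL_t$ on the cycles $Z^t\subset Y^t$. The $n$-th power of $\calL_t$ is glued by $gx^{na}\mapsto\varphi_t(g)(xe^{tf})^{na}$, which is the gluing of $\cO_{Z^t}(nl')$. By uniqueness of roots, $\calL_t$ is the natural line bundle $\cO_{Z^t}(l')$.

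By completeness, for small $t$ the family $Y^t$ is the pullback of $\caly$ by a holomorphic map $t\mapsto q(t)$ with $q(0)=q$. By genericity, $h^1(Z^t,\calL_t)$ is then constant for small $t$. Grauert's theorem extends $s$ to a holomorphic family of sections of $\calL_t$. It consists of $s_{U,t}=h_tx^a\in\calL(U)$ and $s_{V,t}\in\calL(V)$, with $h_0=h$ and
\[
s_{V,t}=h_t(xe^{tf},y)\,e^{atf}x^a\qquad\text{over }U\cap V.
\]
Differentiating at $t=0$ we obtain
\begin{equation}\label{eq:der}
\dot s_V-\dot s_U=f\,(ah+x\partial_xh)\,x^a=\sigma.
\end{equation}
Thus $\sigma$ is a coboundary.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For $0\le l<Z$, the bundle $\calL(-l)|_{Z-l}$ is the natural line bundle $\cO_{Z-l}(l'-l)$. Its coefficients $a_v+l_v$ are nonzero on $|(Z-l)_2|$. So Proposition \ref{prop:key}, applied to the pairs $(Z-l,l'-l)$, says that $\calL$ satisfies \eqref{eq:star}. By Lemma \ref{lem:formal}, $h^1(Z,\calL)=\chi(-l')-\min\psi$, and $\calL$ has a regular section exactly when $\psi(0)<\psi(l)$ for all $0<l\le Z$. By Theorem \ref{th:generic}, the same number is $h^1(Z,\calL_{gen})$, and the same inequalities characterise relative dominance.
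\end{proof}

\begin{remark}
If $Z=\sum_vz_vE_v$, the proof uses only that $a_v\notin\{0,-1,\dots,1-z_v\}$ for $E_v\subset|Z_2|$. Proposition \ref{prop:key} itself is the cohomological equality of \cite[Theorem 7.3.1]{N}. For $\calv_1=\emptyset$ we recover the formula of \cite{NN2} for generic singularities.
\end{remark}

\subsection{The geometric genus}
The Main Theorem and Lemma \ref{lem:surface} give the following.

\begin{corollary}\label{cor:surface}
If $\tX$ is relatively generic and $a_v>0$ for all $v\in\calv_2$, then
\[
h^1(\cO_{\tX}(l'))=\chi(-l')-\min_{l\ge0}\{\chi(-l'+l)-h^1(\cO_{\tX_1}(l'-l))\}.
\]
\end{corollary}

\begin{proof}[Proof of Theorem B]
The map $H^0(\cO_{\tX})\to H^0(\cO_E)=\C$ is onto and $H^1(\cO_E)=0$, so $p_g(\tX)=h^1(\cO_{\tX}(-E))$. Apply Corollary \ref{cor:surface} with $l'=-E$, and use $\chi(E)=1$.
\end{proof}

\section{Base points of natural line bundles}\label{s:bp}

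\subsection{The discriminant}
Let $Z$, $\calL=\cO_Z(l')$ and $\mfl$ be as in the Main Theorem. Let $\Sigma\subset E$ be the finite set which consists of the singular points of $E$ and of the isolated base points of the bundles $\mfl(-l)$ on $(Z-l)_1$, $0\le l<Z$. The latter points lie on $Y'$ and do not depend on $q$. So each point of $\Sigma$ defines a section of $\caly\to Q$, which we call \emph{constant}.

Let $Q^\circ\subset Q$ be the set of points which are generic for all pairs $(Z-l,l'-l)$. By the Main Theorem, whether $\calL(-l)$ has a regular section on $Z-l$ does not depend on $q\in Q^\circ$. If it has one, then by Grauert's theorem its base points form an analytic set $\calB_l$, finite over $Q^\circ$. Outside a nowhere dense analytic subset of $Q^\circ$, both $\calB_l$ and its union with the constant sections are unramified coverings, possibly empty. We add these subsets to the discriminant. A relatively generic $\tX^q$ then has the following property:
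\begin{equation}\label{eq:dagger}
\begin{gathered}
\text{each base point $p$ of such an $\calL(-l)$ extends near $q$ to a holomorphic}\\
\text{family of base points, and this family is constant if $p\in\Sigma$.}
\end{gathered}\tag{$\dagger$}
\end{equation}

\subsection{Base points on a cycle}

\begin{lemma}\label{lem:move}
Let $s$ be a regular section of $\calL$. Let $p\in E_v$ be a base point of $\calL$ which is not a base point of $\mfl$; this includes the case $p\notin|Z_1|$. Then $p\notin\Sigma$, and $p$ is a simple zero of $s|_{E_v}$. The same holds for each $\calL(-l)$ on $Z-l$, with the same set $\Sigma$.
\end{lemma}

\begin{proof}
We write the proof for $l=0$; the general case differs only in notation. Choose $U,V$ as in \ref{ss:two}, so that $p\in V$. Since $Z_2$ is Stein over $V$, there is $\sigma\in\calL(V)$ with $\sigma(p)\ne0$. Indeed, if $p\in|Z_1|$, we extend a section of $\mfl$ which does not vanish at $p$, using $H^1(V,\cali\calL)=0$. Otherwise we use that $\cali\calL$ is globally generated over $V$.

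Apply the construction of Proposition \ref{prop:key} to $\sigma|_{U\cap V}$. By \eqref{eq:der}, $\dot s_U$ and $\dot s_V-\sigma$ glue to a global section of $\calL$. It vanishes at the base point $p$, so $\dot s_V(p)=\sigma(p)\ne0$.

By \eqref{eq:dagger} there is a holomorphic path $p_t$ in $V$ with $p_0=p$ and $s_{V,t}(p_t)=0$. A constant path would give $\dot s_V(p)=0$, so $p\notin\Sigma$. In particular $p$ is a smooth point of $E$, and the path stays in $E_v$. The chain rule now gives $d(s|_{E_v})(\dot p)=-\dot s_V(p)\ne0$.
\end{proof}

\begin{lemma}\label{lem:rank}
Suppose that $\calL$ has a regular section and that $\mfl$ is base point free. If $\calL$ has a base point $p\in E_v$, then $H^0(Z,\calL)\to H^0(E_v,\calL)$ has rank one.
\end{lemma}

\begin{proof}
We use the subspaces $H(l)$ from the proof of Lemma \ref{lem:formal}. Let $K\subset H(0)$ consist of the sections whose restriction to $E_v$ vanishes at least twice at $p$. By Lemma \ref{lem:move}, $p\notin\Sigma$, and $K$ is a hyperplane which contains no regular section. So $K$ is covered by the proper subspaces $H(E_w)$ of $H(0)$, and hence equals one of them. Take $l\le Z$ maximal with $H(l)=K$. It suffices to show that $l\ge E_v$.

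Suppose that $l_v=0$. By maximality, $\calL(-l)$ has a regular section on $Z-l$. As $p\notin|l|$, every section of this bundle vanishes at least twice at $p$ along $E_v$. By Lemma \ref{lem:move}, $p$ must be a base point of $\mfl(-l)$ on $(Z-l)_1$. It is an isolated one, because a regular section restricts to a regular section. Thus $p\in\Sigma$, a contradiction.
\end{proof}

\subsection{Base points on the resolution}
We use the functions $\Psi$ and $d$ from \ref{ss:surface}.

\begin{theorem}\label{th:bp}
Let $\tX$ be relatively generic, and let $\calL=\cO_{\tX}(l')$, with $a_v>0$ for all $v\in\calv_2$. Suppose that $\calL$ has no fixed components and that $\mfl=\calL|_{\tX_1}$ is base point free. Then all base points of $\calL$ are smooth points of $E$, and they are simple. There is a base point on $E_v$ if and only if $(l',E_v)>0$ and $\Psi(A)=\Psi(0)+1$ for some $A\ge E_v$. In that case there are exactly $(l',E_v)$ of them.
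\end{theorem}

\begin{proof}
Take $Z$ large for $l'$. By \eqref{eq:large}, $\calL$ and $\calL|_Z$ have the same base points, and $d(E_v)\ge1$ is the rank of $H^0(Z,\calL)\to H^0(E_v,\calL)$. Let $s\in H^0(\tX,\calL)$ restrict to a regular section on $Z$.

By Lemma \ref{lem:move}, a base point $p$ is a smooth point of $E$, and local equations $x$ of $E$ and $y$ of $s$ are coordinates at $p$. The base ideal contains $y$ and has finite colength, so it is of the form $(x^{t(p)},y)$.

If $E_v$ contains a base point, then $(l',E_v)>0$, and $d(E_v)=1$ by Lemma \ref{lem:rank}. Conversely, if $d(E_v)=1$, then the base points on $E_v$ are precisely the zeros of $s|_{E_v}$. These zeros are simple by Lemma \ref{lem:move}, so their number is $(l',E_v)$.

It remains to compute $d(E_v)$. Proposition \ref{prop:key}, \eqref{eq:large} and \eqref{eq:mono} give $h^1(\tX,\calL)=h^1(\tX_1,\mfl)$. Hence \eqref{eq:d}, and Corollary \ref{cor:surface} applied to $l'-E_v$, yield
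\begin{equation}\label{eq:dd}
d(l)\le\Psi(l)-\Psi(0),\qquad d(E_v)=\min_{A\ge E_v}\Psi(A)-\Psi(0).
\end{equation}
As $d(E_v)\ge1$, we have $d(E_v)=1$ exactly when $\Psi(A)=\Psi(0)+1$ for some $A\ge E_v$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The cycle $Z_{max}$ is the smallest cycle $B\ge E$ for which $\cO_{\tX}(-B)$ has no fixed components. The vanishing theorem bounds it in terms of $\calt$, so only finitely many Chern classes enter the genericity conditions. Apply Theorem \ref{th:bp} with $l'=-Z_{max}$.
\end{proof}

\begin{remark}
The Main Theorem and Lemmas \ref{lem:move} and \ref{lem:rank} hold for cycles with arbitrary support. So the proof of Theorem \ref{th:bp} also covers restrictions of natural line bundles to the resolution of an intermediate graph between $\calt_1$ and $\calt$, as in \cite[\S8]{N}: one takes all cycles on that graph.
\end{remark}

\section{Multiplicity of relatively generic singularities}\label{s:mult}

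The multiplicity equals $-Z_{max}^2$ plus the intersection number of the strict transforms of two generic hyperplane sections. When all base points of $\cO_{\tX}(-Z_{max})$ are simple, this is the standard formula
\begin{equation}\label{eq:mult}
\mult(X,o)=-Z_{max}^2+\sum_pt(p),
\end{equation}
see \cite[\S2.3]{NNM}. As in \cite[\S9]{N}, the lower bound comes from a subspace of sections of codimension one.

\begin{proof}[Proof of Theorem D]
Let $\calL=\cO_{\tX}(-Z_{max})$, and let $s$ be as in the proof of Theorem \ref{th:bp}. Suppose that $A\ge E_v$ satisfies \eqref{eq:A}, and let $A_v$ be its $E_v$-coefficient. By \eqref{eq:dd} we have $d(A)\le1$, so
\[
H^0(\tX,\calL)=\C s+H^0(\tX,\calL(-A)).
\]
By Theorem C there are $-(Z_{max},E_v)$ base points on $E_v$. At each such point $p$, the last equality shows that the base ideal $(x^{t(p)},y)$ is contained in $(x^{A_v},y)$, where $y$ is a local equation of $s$. Hence $t(p)\ge t_v$, and \eqref{eq:mult} gives the inequality. If all $t_v$ vanish, then by Theorem C there is no base point, and \eqref{eq:mult} gives $\mult(X,o)=-Z_{max}^2$.
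\end{proof}

\end{document}
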